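\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Ball}{\mathord{\text{\rm Ball}}}

\begin{document}

\title[Singular MASAs and anticommuting symmetries]{Singular MASAs in type III factors and \\ anticommuting symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Houdayer and Popa that, in a factor with separable predual and not of type ${\rm I}$, every irreducible subfactor of the centralizer of a normal faithful state contains a singular maximal abelian $\ast$-subalgebra of the ambient factor. The proof uses convexity in Hilbert space and a pair of anticommuting symmetries. A single estimate gives both maximality and singularity.
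\end{abstract}

\subjclass[2020]{46L10, 46L36}
\keywords{Singular maximal abelian $\ast$-subalgebras; Centralizers; Type ${\rm III}$ factors}

\maketitle

\section{Introduction}

For an abelian von Neumann subalgebra $A$ of a von Neumann algebra $M$, write $\mathcal N_M(A)$ for the group of unitaries $u \in M$ such that $uAu^* = A$. A maximal abelian $\ast$-subalgebra (MASA) is called {\em singular} when $\mathcal N_M(A) \subset A$. The notion and the first examples are due to Dixmier \cite{Di54}. Popa \cite{Po83} constructed singular MASAs in all factors of type ${\rm II}$ or ${\rm III}_\lambda$, $0 \leq \lambda < 1$, with separable predual, and later recast the ${\rm II_1}$ case in terms of intertwining by bimodules \cite{Po16}.

The type ${\rm III_1}$ case is tied to the {\em bicentralizer} of a normal faithful state $\varphi$. This is the algebra of those $a \in M$ for which $\|y_n a - a y_n\|_\varphi \to 0$ whenever $(y_n)_n$ is a bounded sequence in $M$ with $\|y_n \varphi - \varphi y_n\| \to 0$. Haagerup \cite{Ha87} proved that a type ${\rm III_1}$ factor with separable predual and trivial bicentralizer has a normal faithful state $\varphi$ whose centralizer $M_\varphi$ is irreducible in $M$. Houdayer and Popa \cite[Theorem 3]{HP17} then showed that every irreducible subfactor of $M_\varphi$ contains a singular MASA of $M$. The bicentralizer of a type ${\rm III_1}$ factor has recently been shown to be always trivial, by Houdayer and Marrakchi \cite{HM26} (see also \cite{Zh26}), so this result now applies to every type ${\rm III_1}$ factor with separable predual.

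This note gives an elementary proof of the Houdayer--Popa theorem (see Theorem \ref{thm-main}). The proof in \cite{HP17} relies on two theorems of \cite{Po81} about maximal abelian subalgebras, on the intertwining theorem in the form given in \cite{HV13}, on a perturbation lemma for projections, and on the behavior of normalizing unitaries under the modular group. None of these is needed here. We run through a dense sequence $(x_n)_n$ of the unit ball and, at step $n$, adjoin one projection and one symmetry to a finite dimensional abelian algebra. The resulting algebra $A$ contains contractions $a_n$ such that
$$\|u - a_n\|_\varphi \leq 37 \, \|u - x_n\|_\varphi \quad \text{for all } u \in \mathcal N_M(A) \text{ and all } n.$$
This forces $\mathcal N_M(A) \subset A$, which says at once that $A$ is maximal abelian and that it is singular. The same construction works without any assumption on the relative commutant (see Theorem \ref{thm-general}).

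Several ideas are borrowed. Building a MASA from finite partitions, with the help of convexity and of relative commutants of corners, is Popa's method \cite{Po81, Po83}. As in \cite{Po16, HP17}, what rules out a normalizer is that a type ${\rm II_1}$ corner cannot be carried into an abelian one. The closest precedent for our key step, Lemma \ref{lem-symmetry}, is case $(v2)$ in the proof of \cite[Theorem 2.1]{HiP24}. There, Hiatt and Popa use two anticommuting symmetries to prevent one given partial isometry from normalizing a MASA, and they treat all the partial isometries of an ultraproduct factor by transfinite induction, under the continuum hypothesis. Lemma \ref{lem-symmetry} is a quantitative form of that device, valid for an arbitrary element of $M$. It excludes a whole ball of unitaries at once, which is why countably many steps suffice.

\section*{Notation}

Throughout, $M$ is a von Neumann algebra with a normal faithful state $\varphi$, and subalgebras contain the unit of $M$. We write $\mathcal U(M)$ for the unitary group, $\Ball(M)$ for the unit ball in the operator norm $\|\cdot\|_\infty$, and $e^\perp = 1 - e$ for a projection $e$. A {\em symmetry} is a selfadjoint unitary. We set $\|x\|_\varphi = \varphi(x^*x)^{1/2} = \|x \xi_\varphi\|$, where $\xi_\varphi$ is the GNS vector. This norm is separable when $M_\ast$ is.

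The centralizer is the von Neumann subalgebra
$$M_\varphi = \{b \in M : \varphi(bx) = \varphi(xb) \text{ for all } x \in M\}.$$
Equivalently, it is the fixed point algebra of the modular group \cite[Theorem VIII.2.6]{Ta03}. We use two standard facts freely.
\begin{itemize}
\item If $a, x \in M$ and $b \in M_\varphi$, then $\|axb\|_\varphi \leq \|a\|_\infty \|x\|_\varphi \|b\|_\infty$, with equality when $a$ and $b$ are unitaries.
\item The map $x \mapsto x\xi_\varphi$ is injective, and continuous from the $\sigma$-weak topology to the weak topology. It therefore sends $\sigma$-weakly compact sets to closed sets. In particular, the unit ball of a von Neumann subalgebra is $\|\cdot\|_\varphi$-closed in $M$.
\end{itemize}

\section{Singular MASAs in centralizers}\label{section:main}

The proof of Theorem \ref{thm-main} rests on three lemmas. The first is a variant of the convexity argument of \cite[Section 2]{Po81}. It says that one off-diagonal corner detects the distance to a relative commutant.

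\begin{lem}\label{lem-projection}
Let $B \subset M_\varphi$ be a von Neumann subalgebra and let $x \in \Ball(M)$. There exist a projection $e \in B$ and an element $a \in \Ball(B' \cap M)$ such that
$$\|x - a\|_\varphi \leq 9 \, \|e^\perp x e\|_\varphi.$$
\end{lem}

\begin{proof}
Let $r$ be the supremum of $\|p^\perp x p\|_\varphi$ over all projections $p \in B$, and choose a projection $e \in B$ with $8r \leq 9 \|e^\perp x e\|_\varphi$. Since $xp - px = p^\perp x p - p x p^\perp$, we have $\|xp - px\|_\varphi \leq 2r$ for every projection $p \in B$. The same bound holds for every positive contraction in $B$, because it is a norm limit of convex combinations of its spectral projections. Writing a unitary as $h_1 - h_2 + {\rm i}h_3 - {\rm i}h_4$ with $0 \leq h_j \leq 1$, we get
$$\forall v \in \mathcal U(B), \quad \|x - vxv^*\|_\varphi = \|xv - vx\|_\varphi \leq 8r.$$
Let $K \subset \Ball(M)$ be the $\sigma$-weakly closed convex hull of $\{vxv^* : v \in \mathcal U(B)\}$. Then $\|x - y\|_\varphi \leq 8r$ for all $y \in K$. As $K\xi_\varphi$ is closed and convex, $K$ has a unique element $a$ of minimal $\|\cdot\|_\varphi$-norm. Conjugation by $\mathcal U(B)$ preserves both $K$ and the norm, so it fixes $a$. Thus $a \in B' \cap M$, and $\|x - a\|_\varphi \leq 8r \leq 9 \|e^\perp x e\|_\varphi$.
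\end{proof}

The second lemma turns an off-diagonal corner into an obstruction to normalizing.

\begin{lem}\label{lem-symmetry}
Let $B \subset M_\varphi$ be a von Neumann subalgebra containing symmetries $v, w$ with $vw = -wv$. Let $e$ be a central projection of $B$ and let $x \in M$. There exists a symmetry $s \in B$ such that
$$\|e^\perp x e\|_\varphi \leq 2 \, \|tx - xs\|_\varphi$$
for every symmetry $t \in B$ that commutes with $s$.
\end{lem}

\begin{proof}
Put $y = e^\perp x e$ and $\delta = \|y\|_\varphi / 2$. For $s, t \in B$ we have $ty - ys = e^\perp (tx - xs) e$. So it is enough to find a symmetry $s \in B$ such that $\|ty - ys\|_\varphi \geq \delta$ for all symmetries $t \in B$ commuting with $s$.

If $s = v$ does not work, there is a symmetry $b \in B$ with $\|by - yv\|_\varphi < \delta$. We then take
$$s = b e^\perp + w e.$$
This is a symmetry in $B$, and $sy = by$, $ys = yw$. Let $t \in B$ be a symmetry commuting with $s$, and put
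$$\alpha = by - yv = sy - yv, \qquad \beta = ty - ys = ty - yw.$$
Then
$$st y - y vw = s\beta + \alpha w \qquad \text{and} \qquad ts y - y wv = t\alpha + \beta v.$$
Since $st = ts$ and $vw = -wv$, subtracting gives $2ywv = s\beta + \alpha w - t\alpha - \beta v$. Hence
$$4\delta = \|2ywv\|_\varphi \leq 2\|\alpha\|_\varphi + 2\|\beta\|_\varphi < 2\delta + 2\|\beta\|_\varphi,$$
and so $\|ty - ys\|_\varphi = \|\beta\|_\varphi > \delta$.
\end{proof}

The third lemma is the usual computation of the relative commutant of a corner (cf.\ \cite[Lemma 2.1]{Po81}). We include the proof.

\begin{lem}\label{lem-corner}
Let $N \subset M$ be a von Neumann subalgebra and $D \subset N$ a finite dimensional abelian $\ast$-subalgebra. Then $(D' \cap N)' \cap M \subset D \vee (N' \cap M)$.
\end{lem}

\begin{proof}
Let $x \in (D' \cap N)' \cap M$ and let $p$ be a minimal projection of $D$. Since $pNp \subset D' \cap N$, the element $y = xp$ lies in $pMp$ and commutes with $pNp$. It suffices to find $\widetilde y \in N' \cap M$ with $y = \widetilde y p$.

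Take a maximal family of partial isometries $w_i \in N$ with $w_0 = p$, with $w_i^* w_i \leq p$, and with mutually orthogonal ranges. Then $z = \sum_i w_i w_i^*$ is the central support of $p$ in $N$. The block diagonal element $\widetilde y = \sum_i w_i y w_i^* \in zMz$ satisfies $\widetilde y w_i = w_i y$ and $w_i^* \widetilde y = y w_i^*$ for all $i$. In particular, $\widetilde y p = y$. For $c \in N$, we have $w_i^* c w_j \in pNp$, so that
$$w_i^* (\widetilde y c - c \widetilde y) w_j = y (w_i^* c w_j) - (w_i^* c w_j) y = 0$$
for all $i, j$. As $\widetilde y c - c \widetilde y \in zMz$, this shows that $\widetilde y$ commutes with $c$.
\end{proof}

\begin{thm}[{\cite[Theorem 3]{HP17}}]\label{thm-main}
Suppose that $M$ is a factor with separable predual, not of type ${\rm I}$, and that $\varphi$ is a normal faithful state on $M$. Then every von Neumann subalgebra $N \subset M_\varphi$ with $N' \cap M = \C 1$ contains a singular MASA of $M$.
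\end{thm}

\begin{proof}
The algebra $N$ is a factor on which $\varphi$ is a normal faithful trace. It is not a matrix algebra, for otherwise $M \cong N \otimes (N' \cap M) = N$ would be of type ${\rm I}$. So $N$ is a ${\rm II_1}$ factor. Consequently, for every finite dimensional abelian $\ast$-subalgebra $D \subset N$, the algebra $D' \cap N$ is a direct sum of ${\rm II_1}$ factors. It thus contains a unital copy of $\mathbf M_2(\C)$, and hence two anticommuting symmetries.

Fix a $\|\cdot\|_\varphi$-dense sequence $(x_n)_{n \geq 1}$ in $\Ball(M)$. Starting from $A_0 = \C 1$, we define an increasing sequence of finite dimensional abelian $\ast$-subalgebras $A_n \subset N$. Given $A_{n-1}$, Lemma \ref{lem-projection} applied to $B = A_{n-1}' \cap N$ yields a projection $e_n \in A_{n-1}' \cap N$ and a contraction $a_n$ with
$$\|x_n - a_n\|_\varphi \leq 9 \, \|e_n^\perp x_n e_n\|_\varphi.$$
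By Lemma \ref{lem-corner}, we have $a_n \in A_{n-1}$. Let $D_n$ be the algebra generated by $A_{n-1}$ and $e_n$. The projection $e_n$ is central in $D_n' \cap N$, so Lemma \ref{lem-symmetry} applies to $B = D_n' \cap N$, $e_n$ and $x_n$. It yields a symmetry $s_n \in D_n' \cap N$. Let $A_n$ be the algebra generated by $D_n$ and $s_n$. It is finite dimensional and abelian, and the two lemmas together give
\begin{equation}\label{eq-key}
\|x_n - a_n\|_\varphi \leq 18 \, \|t x_n - x_n s_n\|_\varphi \quad \text{for every symmetry } t \in A_n' \cap N.
\end{equation}

Let $A \subset N$ be the abelian von Neumann algebra generated by all the $A_n$, and let $u \in \mathcal N_M(A)$. For each $n$, the symmetry $t_n = u s_n u^*$ lies in $A \subset A_n' \cap N$ and satisfies $t_n u = u s_n$. Therefore
$$\|t_n x_n - x_n s_n\|_\varphi = \|t_n (x_n - u) - (x_n - u) s_n\|_\varphi \leq 2 \, \|u - x_n\|_\varphi,$$
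and \eqref{eq-key} gives
\begin{equation}\label{eq-final}
\|u - a_n\|_\varphi \leq \|u - x_n\|_\varphi + \|x_n - a_n\|_\varphi \leq 37 \, \|u - x_n\|_\varphi.
\end{equation}
By density, the right-hand side has infimum $0$. Since $a_n \in \Ball(A)$ and $\Ball(A)$ is $\|\cdot\|_\varphi$-closed, we obtain $u \in A$.

Thus $\mathcal N_M(A) \subset A$. In particular $\mathcal U(A' \cap M) \subset A$, so $A$ is a MASA of $M$, and it is singular.
\end{proof}

The application to type ${\rm III_1}$ factors now follows as in \cite{HP17}.

\begin{cor}\label{cor-III1}
A type ${\rm III_1}$ factor with separable predual and trivial bicentralizer contains a singular MASA onto which there is a normal faithful conditional expectation.
\end{cor}

\begin{proof}
Haagerup's theorem \cite[Theorem 3.1]{Ha87} states that such a factor $M$ has a normal faithful state $\varphi$ with $(M_\varphi)' \cap M = \C 1$. Theorem \ref{thm-main} with $N = M_\varphi$ provides a singular MASA $A$ of $M$ inside $M_\varphi$. The modular group of $\varphi$ leaves $A$ invariant, so there is a normal $\varphi$-preserving conditional expectation onto $A$ by Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}. It is faithful because $\varphi$ is.
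\end{proof}

By \cite[Theorem C]{HM26}, the hypothesis on the bicentralizer in Corollary \ref{cor-III1} is always satisfied.

\section{Inclusions with arbitrary relative commutant}

Irreducibility was used above only to see that $N$ is of type ${\rm II_1}$ and to locate the elements $a_n$. Dropping it gives the next statement. For ${\rm II_1}$ factors $N \subset M$ with $N' \cap M$ of type ${\rm I}$, it is contained in \cite[Theorem 2.1]{Po16}.

\begin{thm}\label{thm-general}
Suppose that $M$ is a von Neumann algebra with separable predual, $\varphi$ is a normal faithful state on $M$, and $N \subset M_\varphi$ is a von Neumann subalgebra of type ${\rm II_1}$. Then $N$ has a MASA $A$ such that
$$\mathcal N_M(A) = \mathcal U(A \vee (N' \cap M)).$$
If moreover $N' \cap M \subset N$, then $A$ is a singular MASA of $M$.
\end{thm}

\begin{proof}
For $D \subset N$ finite dimensional and abelian, $D' \cap N$ is a direct sum of corners of $N$. It is therefore of type ${\rm II_1}$ and contains a unital copy of $\mathbf M_2(\C)$. So the induction in the proof of Theorem \ref{thm-main} can be carried out, and \eqref{eq-key} holds. The only change is that Lemma \ref{lem-corner} now gives $a_n \in \Ball(A_{n-1} \vee (N' \cap M))$.

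Let $A$ be a MASA of $N$ containing all the $A_n$. If $u \in \mathcal N_M(A)$, then $u s_n u^* \in A \subset A_n' \cap N$, so \eqref{eq-final} holds and $u \in A \vee (N' \cap M)$. Conversely, $A \vee (N' \cap M)$ commutes with $A$. Finally, if $N' \cap M \subset N$, then $N' \cap M$ is the center of $N$, which lies in $A$. In that case $\mathcal N_M(A) \subset A$.
\end{proof}

\section{An open problem}

Let $N \subset M$ be an irreducible inclusion of factors with separable predual that admits a normal faithful conditional expectation. Marrakchi \cite{Ma23, Ma26} proved that $N$ contains a MASA of $M$. When $N$ is of type ${\rm III}$, it may happen that no such MASA lies in the centralizer of a normal faithful state (see the introduction of \cite{Ma23}). The proof above does not reach this situation, since it needs right multiplication by the unitaries of $N$ to be isometric. We do not know the answer to the following question.

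\begin{prob}
In this setting, with $N$ of type ${\rm III}$, does $N$ always contain a singular MASA of $M$?
\end{prob}

\end{document}
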